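# A two-time identity and global well-posedness of the cubic NLS with a bounded potential below the energy norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Hong's theorem that the defocusing cubic Schrödinger equation on $\mathbb R^3$ with a rough potential is globally well-posed below the energy space, for $s>5/6$. We pair the solution with its own time translate. This gives an exact identity in which the potential cancels and the error is cubic in the time increment. Hölder's inequality and one Strichartz estimate then give almost conservation of a modified energy. The proof works for every bounded real potential and includes the endpoint $s=5/6$.

## 1. Introduction

Consider
$$
i u_t=Au+F(u),\qquad A=-\Delta+V,\qquad F(u)=|u|^2u,\qquad u(0)=u_0\in H^s(\mathbb R^3),
\tag{1}
$$
where $V=V(x)$ is real. For $s\ge 3/4$, a *solution* on an interval $J$ is a function $u\in C(J;H^s)$ that satisfies the equation in distributions, or equivalently Duhamel's formula.

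### Previous results

For $V=0$, global well-posedness was proved by Bourgain [3] for $s>11/13$. Colliander, Keel, Staffilani, Takaoka and Tao reached $s>5/6$ with the $I$-method [5], and then $s>4/5$ [6]. Dodson [9] reached $s>5/7$ and Su [16] reached $s>49/74$. A recent preprint of Su and Zhao [17] covers all $s>1/2$. For the repulsive inverse-square potential, Deng, Song and Zhang [8] treat radial data with $s>11/13$.

For rough potentials, Hong [13] proved global well-posedness for $s>5/6$ under the assumptions
$$
V\in L^\infty,\qquad
\sum_{k\in\mathbb Z}2^{k/2}\|V\|_{L^2(2^k\le|x|<2^{k+1})}<\infty,\qquad
\sup_x\int\frac{|V_-(y)|}{|x-y|}\,dy<4\pi .
\tag{2}
$$
I know of no other proof of this theorem. Hong runs the $I$-method with a spectral multiplier of $A$. His proof uses Beceanu's structure formula for wave operators [1], resolvent bounds comparing spectral and Fourier multipliers, adapted $X^{s,b}$ spaces, rescaling, and a dyadic case analysis of quartic and sextic error terms.

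### What is new

We prove the following stronger statement with none of these tools.

**Theorem.** *Let $V\in L^\infty(\mathbb R^3)$ be real and let $5/6\le s\le2$. For each $u_0\in H^s$, problem (1) has a unique solution $u\in C(\mathbb R;H^s)$. For every $T>0$, the solution map $H^s\to C([-T,T];H^s)$ is locally Lipschitz. If $s>5/6$, it is Lipschitz on bounded sets. If $5/6<s<1$, then*
$$
\|u(t)\|_{H^s}\le C\big(s,\|V\|_\infty,\|u_0\|_{H^s}\big)\,(1+|t|)^{\frac{1-s}{6s-5}}.
\tag{3}
$$

So the last two assumptions in (2) are unnecessary, and $s=5/6$ is allowed. The restriction $s\le2$ loses nothing. Hong's argument concerns $s<1$, and for $s>2$ even local existence can fail under (2), as the appendix shows.

The new ingredient is the identity in Lemma 3, which replaces the multilinear analysis of the $I$-method. Sections 3–5 contain the whole global argument. Section 2 is routine local theory, included because we allow more potentials than [13].

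Several ideas are borrowed. The bootstrap for an almost conserved energy is that of [5]. Using time regularity in place of space regularity goes back, in the local theory, to Kato [14] and Pecher [15]. Energy fluxes that are cubic in increments are familiar from work on Onsager's conjecture [7, 10]. A different physical-space form of the $I$-method, based on the heat flow, is used by Gavrus [11].

### Conventions and standard tools

Multiplying $u$ by $e^{-i\kappa t}$ adds the constant $\kappa$ to $V$. **We may therefore assume $V\ge1$**, so that $A\ge1$.

We write $\langle f,g\rangle=\int f\bar g$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\mathbb R^3)}$. The Bessel potential spaces are denoted by $W^{s,p}$, and
$$
S^s(J)=C(J;H^s)\cap L^{8/3}(J;W^{s,4}).
$$
Implicit constants depend only on $s$ and $\|V\|_\infty$.

We use the spectral theorem, the Sobolev embeddings $H^{3/4}\subset L^4$ and $H^1\subset L^6$, and the free Strichartz estimate [4, Theorem 2.3.3]. The last says that the solution of $iz_t+\Delta z=G_1+G_2$ on $J\ni t_0$ satisfies
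$$
\|z\|_{S^0(J)}\lesssim\|z(t_0)\|_2+\|G_1\|_{L^{8/5}(J;L^{4/3})}+\|G_2\|_{L^1(J;L^2)}.
\tag{4}
$$
The local theory also uses complex interpolation [2] and the fractional Leibniz rule [12]:
$$
\|fg\|_{W^{s,r}}\lesssim\|f\|_{W^{s,p}}\|g\|_q+\|f\|_p\|g\|_{W^{s,q}},
\tag{5}
$$
where $s\ge0$, $1<p,q,r<\infty$ and $1/r=1/p+1/q$.

## 2. Local theory

**Lemma 1.** *Let $0\le s\le2$. Then $\|A^{s/2}f\|_2\asymp\|f\|_{H^s}$. If $|J|\le1$ and $t_0\in J$, the solution of $iz_t=Az+G$ satisfies*
$$
\|z\|_{S^s(J)}\lesssim\|z(t_0)\|_{H^s}+\|G\|_{L^{8/5}(J;W^{s,4/3})}.
\tag{6}
$$

*Proof.* For $s=0$, use (4) with $G_2=Vz$. Since $\|Vz\|_{L^1L^2}\le|J|\,\|V\|_\infty\|z\|_{S^0}$, a contraction gives the solution and the bound when $|J|\,\|V\|_\infty$ is small. Concatenating intervals gives the bound for $|J|\le 1$.

Let $K=\|V\|_\infty$ and write
$$
A=\big[1-(K-V)(K-\Delta)^{-1}\big](K-\Delta).
$$
Here $0\le K-V\le K-1$, and the convolution kernel of $(K-\Delta)^{-1}$ has $L^1$ norm $1/K$. So the same Neumann series inverts the bracket on every $L^p$. Hence $A:W^{2,p}\to L^p$ is an isomorphism for $1<p<\infty$.

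This gives the norm equivalence for $s=2$. Applying the case $s=0$ to $Az$ gives (6) for $s=2$. Interpolation gives both statements for $0<s<2$. ∎

In particular, by duality, $e^{-itA}$ is a bounded, strongly continuous group on $H^s$ for $|s|\le2$.

**Lemma 2.** *Let $3/4\le s\le2$.*

*(a) Solutions are unique. For $u_0$ in a bounded subset of $H^s$, they exist on a common interval $[0,T_0]$ with $0<T_0\le1$. There they satisfy $\|u\|_{S^s}\lesssim\|u_0\|_{H^s}$, and the map $u_0\mapsto u\in S^s$ is Lipschitz.*

*(b) There is $c\in(0,1]$ with the following property. Let $R\ge1$, $|J|\le cR^{-2}$ and $t_0\in J$. If $u,v$ are solutions on $J$ with $\|u(t)\|_4^4,\|v(t)\|_4^4\le2R$ throughout $J$, then*
$$
\|u-v\|_{S^0(J)}\lesssim\|u(t_0)-v(t_0)\|_2,\qquad
\|u\|_{S^s(J)}\lesssim\|u(t_0)\|_{H^s}.
\tag{7}
$$

*(c) A solution that is bounded in $L^4$ on a finite interval $[0,T)$ is bounded there in $H^s$, and extends beyond $T$.*

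*Proof.* Two applications of (5) and Hölder's inequality in time give, for $\sigma\in\{0,s\}$,
$$
\|u_1\bar u_2u_3\|_{L^{8/5}(J;W^{\sigma,4/3})}
\lesssim|J|^{1/4}\sum_{j=1}^3\|u_j\|_{S^\sigma(J)}\prod_{k\ne j}\|u_k\|_{L^\infty(J;L^4)}.
\tag{8}
$$
Since $S^s\subset L^\infty L^4$, estimates (6) and (8) make the Duhamel map a contraction on a ball of $S^s([0,T_0])$ when $T_0$ is small. This proves (a), apart from uniqueness in $C(J;H^s)$.

Every solution belongs to $S^0$ on compact intervals, because $H^s\subset L^4$. Under the hypotheses of (b), estimates (6) and (8) give
$$
\|u-v\|_{S^0}\lesssim\|u(t_0)-v(t_0)\|_2+|J|^{1/4}R^{1/2}\|u-v\|_{S^0}.
$$
For small $c$ the last term can be absorbed. This proves the first bound in (7), and hence uniqueness. Every solution therefore belongs locally to $S^s$, and the same absorption with $\sigma=s$ proves the second bound. Iterating that bound and then using (a) proves (c). ∎

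It remains to bound the $L^4$ norm on finite time intervals.

## 3. The two-time identity

For a solution $u$ and $\tau>0$, define
$$
Q_\tau(t)=\operatorname{Im}\langle u(t),u(t+\tau)\rangle-\frac12\int_t^{t+\tau}\|u(t')\|_4^4\,dt'.
$$

**Lemma 3.** *With $a=u(t+\tau)$ and $b=u(t)$,*
$$
Q_\tau'(t)=-\frac12\int_{\mathbb R^3}\big(|a|^2-|b|^2\big)\,|a-b|^2\,dx .
\tag{9}
$$

*Proof.* Both $a$ and $b$ solve the equation, since $V$ does not depend on time. Because $L^{4/3}\subset H^{-3/4}$, the functions $e^{itA}a$ and $e^{itA}b$ belong to $C_tH^{3/4}\cap C^1_tH^{-3/4}$. Their derivatives are $-ie^{itA}F(a)$ and $-ie^{itA}F(b)$. The product rule for $\langle b,a\rangle=\langle e^{itA}b,e^{itA}a\rangle$ gives
$$
\frac d{dt}\langle b,a\rangle=-i\langle F(b),a\rangle+i\langle b,F(a)\rangle
=i\int(|a|^2-|b|^2)\,b\bar a .
$$
Take imaginary parts and use $2\operatorname{Re}(b\bar a)=|a|^2+|b|^2-|a-b|^2$:
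$$
\frac d{dt}\operatorname{Im}\langle b,a\rangle
=\frac12\big(\|a\|_4^4-\|b\|_4^4\big)-\frac12\int(|a|^2-|b|^2)|a-b|^2 .
$$
This is (9). ∎

## 4. An almost conserved energy

Fix $5/6\le s<1$ and $0<h\le1$. The quadratic part of $Q_\tau/\tau$ will turn out to be $\tau^{-1}\langle\sin(\tau A)u,u\rangle$. We make it positive by averaging over $\tau$ with the probability measure
$$
d\mu(\tau)=(1-s)h^{s-1}\tau^{-s}\,d\tau\quad\text{on }(0,h).
$$
For $\lambda>0$, set
$$
m(\lambda)=\int_0^h\frac{\sin\tau\lambda}{\tau}\,d\mu(\tau)
=(1-s)h^{s-1}\lambda^s\int_0^{h\lambda}\frac{\sin x}{x^{1+s}}\,dx .
$$
The integral $\int_0^y x^{-1-s}\sin x\,dx$ is finite and positive for $0<y\le\infty$. Indeed, the contributions of successive half-periods alternate in sign and strictly decrease in size. As $y\to0$ the integral is asymptotic to $y^{1-s}/(1-s)$. Therefore
$$
m(\lambda)\asymp\min(\lambda,\,h^{s-1}\lambda^s).
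\tag{10}
$$

For $f\in H^s$, let $\|f\|_*=\|m(A)^{1/2}f\|_2$ and define the modified energy
$$
E_h(f)=\|f\|_*^2+\frac12\|f\|_4^4
=\int_0^h\Big(\frac{\langle\sin(\tau A)f,f\rangle}{\tau}+\frac12\|f\|_4^4\Big)\,d\mu(\tau).
\tag{11}
$$
Fubini's theorem applies here because $\int_0^\infty|\sin\tau\lambda|\,\tau^{-1-s}d\tau\lesssim\lambda^s$. By (10) and $A\ge1$,
$$
\|f\|_{H^s}^2\lesssim\|f\|_*^2\lesssim h^{s-1}\|f\|_{H^s}^2 .
\tag{12}
$$

Write $f=f_{\rm lo}+f_{\rm hi}$, where $f_{\rm lo}=\mathbf 1_{[0,1/h]}(A)f$. By (10), we have $\lambda\lesssim m(\lambda)$ for $\lambda\le1/h$, and $\lambda^{3/4}\lesssim h^{1/4}m(\lambda)$ for $\lambda>1/h$. Thus
$$
\|f_{\rm lo}\|_{H^1}\lesssim\|f\|_*,\qquad
\|f_{\rm hi}\|_{H^{3/4}}\lesssim h^{1/8}\|f\|_* .
\tag{13}
$$

**Proposition 4.** *There is $C_0=C_0(s,\|V\|_\infty)\ge1$ with the following property. Suppose that $R\ge1$, $hR^2\le1$ and $T\ge h$. If $u$ is a solution with $E_h(u(t))\le R$ on $[0,T]$, then*
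$$
|E_h(u(T))-E_h(u(0))|\le C_0R\Big[(hR^2)^{1/8}+Th^{1/2}R^3\Big].
$$

*Proof.* Put $\eta=h^{1/8}R^{1/2}$. The hypothesis $hR^2\le1$ says that $\eta\le R^{1/4}$. On $[0,T]$ we have $\|u\|_*\le R^{1/2}=h^{-1/8}\eta$ and $\|u\|_4^4\le2R$.

**Step 1: increments are small.** Let $t\in[0,T]$ and $|\theta|\le h$. Let $g$ be either $e^{-i\theta A}u(t)-u(t)$ or, if $t+\theta\in[0,T]$, the increment $u(t+\theta)-u(t)$. We claim that
$$
\|g\|_2\lesssim|\theta|^{3/8}\eta,\qquad \|g\|_4\lesssim\eta .
\tag{14}
$$

We have $|e^{ix}-1|\le2|x|^\alpha$ for $0\le\alpha\le1$. Take $\alpha=1/2$ on the low part and $\alpha=3/8$ on the high part. Then (13) gives
$$
\|e^{-i\theta A}u(t)-u(t)\|_2
\lesssim|\theta|^{1/2}h^{-1/8}\eta+|\theta|^{3/8}\eta\lesssim|\theta|^{3/8}\eta .
$$
Since $\|F(u)\|_{4/3}\lesssim R^{3/4}$, the $L^2$ case of (6) gives
$$
\|u(t+\theta)-e^{-i\theta A}u(t)\|_2\lesssim|\theta|^{5/8}R^{3/4}
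\le|\theta|^{3/8}\eta\,(hR^2)^{1/8}\le|\theta|^{3/8}\eta .
$$
These two estimates prove the first bound in (14). For either choice of $g$ we have $\|g\|_*\le2R^{1/2}$, so
$$
\|g\|_4\lesssim\|g_{\rm lo}\|_{H^{3/4}}+\|g_{\rm hi}\|_{H^{3/4}}
\lesssim h^{-3/8}\|g\|_2+h^{1/8}\|g\|_*\lesssim\eta .
$$

In the next two steps, $0<\tau\le h$ and $0\le t\le T-\tau$. We keep the notation $a=u(t+\tau)$, $b=u(t)$.

**Step 2: $Q_\tau/\tau$ is close to the integrand in (11).** For both $f=a$ and $f=b$, we claim that
$$
\frac{Q_\tau(t)}\tau=\frac{\langle\sin(\tau A)f,f\rangle}\tau+\frac12\|f\|_4^4+O(\eta R^{3/4}).
\tag{15}
$$

Write $F_\sigma=F(u(t+\sigma))$. Duhamel's formula, forwards and backwards, reads
$$
a=e^{-i\tau A}b-i\int_0^\tau e^{-i(\tau-\sigma)A}F_\sigma\,d\sigma,\qquad
b=e^{i\tau A}a+i\int_0^\tau e^{i\sigma A}F_\sigma\,d\sigma .
$$
Hence
$$
\operatorname{Im}\langle b,a\rangle
=\langle\sin(\tau A)f,f\rangle+\operatorname{Re}\int_0^\tau\langle F_\sigma,e^{-i\theta A}f\rangle\,d\sigma,
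$$
where $\theta=\sigma-\tau$ if $f=b$, and $\theta=\sigma$ if $f=a$.

By (14), both $u(t+\sigma)$ and $e^{-i\theta A}f$ are within $O(\eta)$ of $f$ in $L^4$. All three functions have $L^4$ norm $O(R^{1/4})$. By Hölder's inequality, both $\langle F_\sigma,e^{-i\theta A}f\rangle$ and $\|u(t+\sigma)\|_4^4$ equal $\|f\|_4^4+O(\eta R^{3/4})$. Substituting into the definition of $Q_\tau$ proves (15).

**Step 3: $Q_\tau/\tau$ is almost constant.** Let $w=a-b$ and $p=a+b$, so that $\big||a|^2-|b|^2\big|\le|p||w|$. Identity (9) and Hölder's inequality give
$$
|Q_\tau'|\le\int|p||w|^3
\le\Big(\|p_{\rm lo}\|_6\|w\|_2^{1/3}+\|p_{\rm hi}\|_4\|w\|_4^{1/3}\Big)\|w\|_4^{8/3}.
$$
By (13), (14) and Sobolev embedding, the bracket is
$$
\lesssim h^{-1/8}\eta\,(h^{3/8}\eta)^{1/3}+\eta\cdot\eta^{1/3}=2\eta^{4/3}.
$$

Let $J\subset[0,T-\tau]$ be an interval of length at most $cR^{-2}$, and let $t_0\in J$. Since $w$ is the difference of two solutions, (7) and (14) give
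$$
\int_J\|w\|_4^{8/3}\,dt\lesssim\|w(t_0)\|_2^{8/3}\lesssim\tau\,\eta^{8/3}.
$$
Thus $\int_J|Q'_\tau|\,dt\lesssim\tau\eta^4$. Covering $[0,T-\tau]$ by $O(1+TR^2)$ such intervals, we obtain
$$
\frac{|Q_\tau(T-\tau)-Q_\tau(0)|}{\tau}\lesssim(1+TR^2)\,\eta^4 .
\tag{16}
$$

**Step 4: average over $\tau$.** Apply (15) at $t=0$ with $f=u(0)$, and at $t=T-\tau$ with $f=u(T)$. Subtract, use (16), and integrate against $\mu$. By (11) and $\eta^4\le\eta R^{3/4}$,
$$
|E_h(u(T))-E_h(u(0))|\lesssim\eta R^{3/4}+TR^2\eta^4
=R\Big[(hR^2)^{1/8}+Th^{1/2}R^3\Big].\qquad∎
$$

## 5. Proof of the theorem

Since $\bar u(-t)$ also solves the equation, it suffices to consider positive times. Let $[0,T^*)$ be the maximal interval of existence, let $T_0$ be as in Lemma 2(a), and fix any $T_1\ge1$.

First let $5/6\le s<1$. Suppose that $0<h\le T_0$ and $R\ge1$ satisfy
$$
\sup_{0\le t\le T_0}E_h(u(t))\le\frac R3,\qquad
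C_0\Big[(hR^2)^{1/8}+T_1h^{1/2}R^3\Big]\le\frac13 .
\tag{17}
$$
Then $E_h(u(t))<R$ on $[0,T_1]\cap[0,T^*)$. Otherwise, by continuity, there is a first time $T$ in this interval with $E_h(u(T))=R$. We have $T>T_0\ge h$ and $hR^2\le1$, so Proposition 4 gives $R\le R/3+R/3$, a contradiction.

Hence $\|u(t)\|_4^4\le2R$ on this interval, and Lemma 2(c) gives $T^*>T_1$. As $T_1$ is arbitrary, the solution is global once we arrange (17).

**The case $5/6<s<1$.** By (12) and Lemma 2(a), the first condition in (17) holds with $R=Mh^{s-1}$. Here $M\ge1$ depends only on $s$, $\|V\|_\infty$ and a bound for $\|u_0\|_{H^s}$. With this choice,
$$
hR^2=M^2h^{2s-1},\qquad h^{1/2}R^3=M^3h^{(6s-5)/2}.
$$
Both exponents are positive. So (17) holds for $h=c_1T_1^{-2/(6s-5)}$, where $c_1>0$ is small and independent of $T_1$. By (12), $\|u(t)\|_{H^s}^2\lesssim Mh^{s-1}$ on $[0,T_1]$. This gives (3).

**The case $s=5/6$.** By (10),
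$$
h^{1/6}m(\lambda)\lesssim\min(h^{1/6}\lambda,\lambda^{5/6}).
$$
Dominated convergence shows that $h^{1/6}\|f\|_*^2\to0$ as $h\to0$, for each $f\in H^{5/6}$. By (12), the convergence is uniform on compact subsets of $H^{5/6}$, and in particular on $u([0,T_0])$. Therefore
$$
\sup_{0\le t\le T_0}E_h(u(t))=o(h^{-1/6}).
$$
Take $R=\varepsilon h^{-1/6}$, where $C_0T_1\varepsilon^3=1/6$. Then $h^{1/2}R^3=\varepsilon^3$ and $hR^2=\varepsilon^2h^{2/3}$. So $R\ge1$ and (17) hold for all sufficiently small $h$.

**The case $1\le s\le2$.** The solution is also an $H^{9/10}$ solution. By (3), its $L^4$ norm is bounded on bounded time intervals, and Lemma 2(c) shows that it is global in $H^s$.

**Uniqueness and dependence on the data.** Uniqueness is part of Lemma 2(a). Each solution is bounded in $H^s$ on $[0,T]$, so finitely many applications of Lemma 2(a) show that the solution map is locally Lipschitz. For $s>5/6$, estimates (3) and (7) make this bound uniform over bounded sets of data. The map is then Lipschitz on those sets. ∎

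## Appendix. The restriction $s\le2$ is necessary

This appendix is not used in the proof, and here we do not normalize $V\ge1$. Take $0\le\chi\in C_c^\infty(\mathbb R^3)$ with $\chi\not\equiv0$, and set
$$
V(x)=\chi(x)\Big(2+\sum_{k\ge1}k^{-2}\cos(2^kx_1)\Big).
$$
This potential is bounded, nonnegative and compactly supported, so it satisfies (2). It belongs to no $H^\sigma$ with $\sigma>0$. Indeed,
$$
\widehat V(2^ke_1)=\tfrac12k^{-2}\widehat\chi(0)+O(2^{-k}),
$$
whereas a compactly supported $H^\sigma$ function has Fourier transform $O(|\xi|^{-\sigma})$.

Let $u_0\in C_c^\infty$ equal $1$ on the support of $V$. Suppose that (1) had a solution in $C([0,T];H^{2+\sigma})$ for some $T>0$ and $0<\sigma<1$. Put $g=t^{-1}\int_0^tu(t')\,dt'$ and $r=g-u_0$. Averaging the equation over $[0,t]$ gives
$$
(1+r)V=Vg=\frac it\big(u(t)-u_0\big)+\Delta g-\frac1t\int_0^tF(u(t'))\,dt'\ \in H^\sigma .
$$
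Multiplication by $r$ has norm $O(\|r\|_{H^2})$ on $L^2$ and on $H^2$, hence also on $H^\sigma$. This norm tends to zero as $t\to0$. For small $t$, a Neumann series therefore gives $V\in H^\sigma$, a contradiction. So this smooth datum has no local $H^s$ solution for any $s>2$.
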